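# Invariance criteria on the domain of an accretive operator and the Radon–Nikodým property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ćwiszewski, Gabor and Kryszewski proved that a sublevel set is invariant for $u'\in -Au+f(u)$ if a Dini inequality holds on the domain of the quasi-$m$-accretive operator $A$. They assumed a reflexive space, a one-sided uniqueness estimate and a boundedness condition on $f$, and a monotone comparison function. We remove the last three assumptions and determine exactly how far the first can be weakened: the criterion is valid in every equivalent norm of $X$ if and only if $X$ has the Radon–Nikodým property. For the converse we construct, in every space without this property and after renorming, an $m$-accretive operator with an orbit that starts in the domain and spends a set of times of positive measure outside it. We also give criteria valid in all Banach spaces. The positive results allow time-dependent, multivalued perturbations.

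## 1. Introduction

Let $X$ be a real Banach space and $A$ a possibly multivalued operator such that $A+\alpha I$ is $m$-accretive for some $\alpha\ge0$. Put $\overline D=\overline{D(A)}$. For $\Omega\subset X$ open and $f:\Omega\to X$ continuous, consider
$$u'\in -Au+f(u).\tag{1}$$
A set $K\subset\overline D\cap\Omega$ is *invariant* if every integral solution starting in $K$ stays in $K$ as long as it exists.

Let $h\mapsto S_v(h)x$ be the integral solution of $u'\in-Au+v$, $u(0)=x$, for a constant $v\in X$. If $V$ is Lipschitz near $x\in\overline D$, put
$$D_AV(x;v)=\liminf_{h\downarrow0}\frac{V(S_v(h)x)-V(x)}h .$$
A *uniqueness function* is a continuous $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ such that the only nonnegative local solution of $y'=\omega(y)$, $y(0)=0$, is zero.

### Known results

Cannarsa, Da Prato and Frankowska [CDF1] characterized invariance by a Dini inequality for the distance function $d_K$ on $D(A)$. They worked in separable spaces, with $A$ linear and $f$ quasi-dissipative. Their paper [CDF2] treats self-adjoint $A$ in Hilbert space with possibly unbounded perturbations.

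For nonlinear $A$, the strongest criterion of this kind that I know is due to Ćwiszewski, Gabor and Kryszewski [CGK]. Let $V:X\to\mathbb R$ be locally Lipschitz, let $K=\{x\in\overline D:V(x)\le0\}\subset\Omega$, and consider the following condition.

**(C)** Every $z\in\partial K$ has a neighbourhood $U$ and a uniqueness function $\omega$ such that $D_AV(x;f(x))\le\omega(V(x))$ for all $x\in (D(A)\cap U)\setminus K$.

By [CGK, Theorem 1.3], (C) implies invariance under four further assumptions:

1. $X$ is reflexive.
2. Near each point of $\partial K$, $f$ satisfies a one-sided estimate with a "slow" modulus. This forces local uniqueness of solutions.
3. $f$ is bounded on bounded sets.
4. $\omega$ is nondecreasing.

Their Theorem 1.1 avoids these assumptions, but requires the inequality on $\overline D$ instead of $D(A)$, where it is usually hard to check. Their Theorems 1.2 and 1.4 assume an inequality along solutions.

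Viability theory and the theory of Lyapunov pairs are complementary; see [CM, Bo1] and, for Carathéodory forcing and moving constraints, Bothe's recent work [Bo2]. There the tangency conditions are imposed at all points of the constraint set in $\overline D$. They yield one solution in $K$, and hence invariance when solutions are unique.

### New results

For $x\in D(A)$ we also use a derivative that does not involve the semigroup:
$$G_AV(x;v)=\sup_{a\in Ax}\underline dV(x;v-a),\qquad 
\underline dV(x;z)=\liminf_{h\to0}\frac{V(x+hz)-V(x)}h .$$
Here $h$ takes both signs, so $\underline dV$ is the smallest of the four directional Dini derivatives. Crandall's generalized domain [Cr2] is
$$\widehat D(A)=\{x\in\overline D:\|S_0(h)x-x\|=O(h)\text{ as }h\downarrow0\}.$$

Following [NLT], $V$ is *approximately convex* on an open set if, for every $\varepsilon>0$, each point of the set is the centre of an open ball on which
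$$V(\theta y+(1-\theta)x)\le\theta V(y)+(1-\theta)V(x)+\varepsilon\theta(1-\theta)\|x-y\|\qquad(0\le\theta\le1).\tag{2}$$
Convex functions, $C^1$ functions and their sums have this property.

Let $V$ be locally Lipschitz on an open set $O$. We call $(\mathcal T,\delta V)$ an *admissible test on $O$* in each of the following cases. RNP stands for the Radon–Nikodým property.

| Case | Assumption | $\mathcal T$ | $\delta V$ |
|---|---|---|---|
| (T1) | $X$ has the RNP, or $A$ is linear | $D(A)$ | $\min\{D_AV,G_AV\}$ |
| (T2) | $V$ is approximately convex on $O$ | $D(A)$ | $G_AV$ |
| (T3) | none | $\widehat D(A)$ | $D_AV$ |

In (T1) a linear $A$ need not be densely defined.

We treat the inclusion
$$u'\in-Au+F(t,u),\tag{3}$$
where $F$ maps $[0,\infty)\times\Omega$ to nonempty subsets of $X$. We assume only that $F(t,\cdot)$ is lower semicontinuous for almost every $t$. This means that $\operatorname{dist}(v,F(t,y))\to0$ as $y\to x$ whenever $v\in F(t,x)$. All Carathéodory maps are included. A *solution* of (3) is an $\Omega$-valued integral solution of $u'\in-Au+w$, where $w$ is locally integrable and $w(t)\in F(t,u(t))$ a.e.

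**Theorem A.** *Let $V:\Omega\to\mathbb R$ be continuous, and let either*

- *$K=\{x\in\overline D\cap\Omega:V(x)\le0\}$ and $O=\{V>0\}$, or*
- *$K=\{x\in\overline D\cap\Omega:V(x)<0\}$ and $O=\{V<0\}$.*

*Suppose $V$ is locally Lipschitz on $O$ and $(\mathcal T,\delta V)$ is an admissible test on $O$. Suppose that each boundary point of $K$ relative to $\overline D\cap\Omega$ has an open neighbourhood $U$, a uniqueness function $\omega$ and a function $0\le\kappa\in L^1_{\rm loc}[0,\infty)$ such that, for almost every $t$,*
$$\delta V(x;v)\le\kappa(t)\,\omega(|V(x)|)\qquad\text{for all }x\in\mathcal T\cap U\cap O,\ v\in F(t,x).$$
*Then $K$ is invariant for (3).*

Thus [CGK, Theorem 1.3] holds without assumptions 2–4 in every space with the RNP. For linear $A$ it holds in every Banach space. Case (T3) strengthens [CGK, Theorem 1.1].

The second theorem shows that the RNP is the exact condition.

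**Theorem B.** *For a Banach space $X$ the following are equivalent. In (b)–(e), $A$ ranges over all operators that are $m$-accretive for some equivalent norm on $X$.*

*(a) $X$ has the RNP.*

*(b) For all $A$, continuous $f$ and locally Lipschitz $V$, condition (C) implies that $K$ is invariant for (1).*

*(c) For all $A$ and all $V\in X^*$ with $D_AV(\cdot\,;0)=0$ on $D(A)$, the set $\overline D\cap\{V\le0\}$ is invariant under $S_0$.*

*(d) For all $A$ and all Lipschitz $V$ with $G_AV(\cdot\,;0)\le0$ on $D(A)$, the set $\overline D\cap\{V\le0\}$ is invariant under $S_0$.*

*(e) For all $A$ and all $x\in D(A)$, we have $S_0(t)x\in D(A)$ for almost every $t$.*

The implication (a)⇒(e) is classical, as are individual examples in which $D(A)$ is not invariant. The closest precursor of Theorem B is a theorem of Deville [De]. He showed that every space without the RNP carries, after renorming, an $m$-accretive operator whose domain is not a singleton and whose only strong solutions are constant.

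Nondifferentiability alone does not defeat (C), however. The argument for (T3) below needs only that orbits stay in the set where the inequality is tested. A counterexample therefore needs orbits that leave $D(A)$. Sections 4 and 5 produce them in an arbitrary space without the RNP.

Theorem B is a statement up to renorming. Section 6 shows that the criterion also fails in $L^1(\mathbb R)$ with its usual norm, for a scalar conservation law and $V=d_K$.

## 2. Standard facts

Write $J_\lambda=(I+\lambda A)^{-1}$ and $[x,y]_+=\lim_{\mu\downarrow0}(\|x+\mu y\|-\|x\|)/\mu$. An *integral solution* of $u'\in-Au+w$ is a continuous $\overline D$-valued function such that
$$\|u(t)-y\|\le\|u(s)-y\|+\int_s^t\big([u-y,w-a]_++\alpha\|u-y\|\big)\,dr$$
for all $s\le t$, $y\in D(A)$ and $a\in Ay$. For (F1)–(F3) see [Ba, Chapters 3–4] and [CL]. For (F4) see [BL, Chapter 5] and [DU, Chapter III].

**(F1)** The graph of $A$ is closed, and $J_\lambda x\to x$ as $\lambda\downarrow0$ for $x\in\overline D$. For each initial value in $\overline D$ and each $w\in L^1$ there is a unique integral solution. Strong solutions are integral solutions. Two integral solutions satisfy
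$$\|u_1(t)-u_2(t)\|\le e^{\alpha(t-s)}\Big(\|u_1(s)-u_2(s)\|+\int_s^t\|w_1-w_2\|\Big).$$

**(F2)** Fix $h>0$ and $x_0=x\in\overline D$. Put $\lambda=h/n$ and $x_k=J_\lambda(x_{k-1}+\lambda v)$. Then $\max_{k\le n}\|x_k-S_v(k\lambda)x\|\to0$ as $n\to\infty$. If $x\in D(A)$, there is a constant $C$ such that $\|x_k-x_{k-1}\|\le C\lambda$ for all large $n$ and all $k\le n$. In that case $S_v(\cdot)x$ is locally Lipschitz.

**(F3)** If $x\in D(A)$ and $u=S_v(\cdot)x$ is differentiable a.e., then $u(t)\in D(A)$ and $v-u'(t)\in Au(t)$ a.e.

**(F4)** $X$ has the RNP if and only if every Lipschitz curve in $X$ is differentiable a.e. This holds if and only if every bounded operator $L^1[0,1]\to X$ is *representable*, that is, given by integration against a bounded strongly measurable function. Compact operators on $L^1$ of a finite measure are always representable, by a function bounded by the operator norm.

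## 3. Proof of Theorem A

The proof in [CGK] approximates a solution of (1) by other solutions of (1), which requires well-posedness. We approximate only solutions with constant forcing, for which well-posedness is automatic.

**Lemma 1.** *Let $(\mathcal T,\delta V)$ be an admissible test on $O$, let $v\in X$ and $c\in\mathbb R$, and suppose $\delta V(y;v)\le c$ for all $y\in\mathcal T\cap O$. If $x\in\overline D$ and $S_v(r)x\in O$ for $0\le r\le h$, then*
$$V(S_v(h)x)\le V(x)+ch .$$

*Proof.* By (F1), the set of such $x$ is relatively open in $\overline D$, and both sides are continuous on it. So it suffices to treat $x$ in a dense subset of $\overline D$. Write $u=S_v(\cdot)x$.

*Case (T3).* Take $x\in D(A)$. Then $u$ is locally Lipschitz, and
$$\|S_0(r)u(t)-u(t)\|\le\|u(t+r)-u(t)\|+re^{\alpha r}\|v\|=O(r).$$
Hence $u(t)\in\widehat D(A)$ for all $t$. The Lipschitz function $V\circ u$ satisfies $(V\circ u)'(t)=D_AV(u(t);v)\le c$ a.e. on $[0,h]$, and we integrate.

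*Case (T1).* We claim that $u$ is a locally Lipschitz strong solution for a dense set of $x$. If $X$ has the RNP, this holds for all $x\in D(A)$ by (F2)–(F4).

Suppose instead that $A$ is linear. For $y\in\overline D$ put $x=J_\mu(y+\mu v)$, which tends to $y$ as $\mu\downarrow0$. Then $z=(x-y)/\mu$ lies in the subspace $\overline D$, and $v-z\in Ax$. By linearity,
$$z-J_\lambda^nz\in A\Big(\lambda\sum_{k=1}^nJ_\lambda^kz\Big).$$
Take $\lambda=t/n$ and let $n\to\infty$. Closedness of the graph gives $z-S_0(t)z\in A\int_0^tS_0(r)z\,dr$. So $x+\int_0^tS_0(r)z\,dr$ is a $C^1$ strong solution with forcing $v$, and it equals $u(t)$. This proves the claim.

For such $x$ and almost every $t\in[0,h]$, both $u$ and $V\circ u$ are differentiable at $t$, and $v-u'(t)\in Au(t)$. Since $V$ is locally Lipschitz,
$$(V\circ u)'(t)=D_AV(u(t);v)=\underline dV(u(t);u'(t))\le G_AV(u(t);v).$$
Thus $(V\circ u)'(t)=\delta V(u(t);v)\le c$, and we integrate.

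*Case (T2).* If $p,q$ lie in an open ball on which (2) holds, then for all small $r\ne0$,
$$\frac{V(p+r(p-q))-V(p)}r\ge V(p)-V(q)-\varepsilon\|p-q\|.$$
For $r<0$ this is (2) on the segment $[q,p]$. For $r>0$ it is (2) at the point $p$ of the segment $[q,p+r(p-q)]$. Hence
$$V(p)-V(q)\le\underline dV(p;p-q)+\varepsilon\|p-q\|.$$

Take $x\in D(A)$ and cover $u([0,h])$ by finitely many such balls contained in $O$. For large $n$, each pair $x_{k-1},x_k$ from (F2) lies in one of these balls. Moreover $x_k-x_{k-1}=\lambda(v-a_k)$ with $a_k\in Ax_k$. Therefore
$$V(x_k)-V(x_{k-1})\le\lambda G_AV(x_k;v)+\varepsilon C\lambda\le\lambda(c+\varepsilon C).$$
Sum over $k$, let $n\to\infty$, and then let $\varepsilon\downarrow0$. ∎

**Proposition 2.** *Let $(\mathcal T,\delta V)$ be an admissible test on an open set $O\subset\Omega$. Suppose that, for all $t$ outside a null set $N$, the map $F(t,\cdot)$ is lower semicontinuous, $g(t,\cdot):O\to\mathbb R$ is upper semicontinuous, and*
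$$\delta V(x;v)\le g(t,x)\qquad(x\in\mathcal T\cap O,\ v\in F(t,x)).$$
*Then every solution $u:[a,b]\to O$ of (3) with $g(\cdot,u(\cdot))\in L^1(a,b)$ satisfies*
$$V(u(b))-V(u(a))\le\int_a^bg(t,u(t))\,dt .$$

*Proof.* Fix $t\notin N$, $x\in\overline D\cap O$, $v\in F(t,x)$ and $\varepsilon>0$. Let $V$ be $L$-Lipschitz near $x$. For $y\in\mathcal T$ near $x$, the definitions and (F1) give $\delta V(y;v)\le\delta V(y;v')+L\|v-v'\|$ for all $v'$. Hence
$$\delta V(y;v)\le g(t,y)+L\operatorname{dist}(v,F(t,y))\le g(t,x)+\varepsilon$$
for all $y\in\mathcal T\cap B$, where $B$ is a sufficiently small open ball around $x$. By Lemma 1,
$$V(S_v(h)y)\le V(y)+(g(t,x)+\varepsilon)h\quad\text{if }y\in\overline D\text{ and }S_v([0,h])y\subset B.\tag{4}$$

Let $w$ be the forcing of $u$, and fix $r\in[a,b]$. Apply (4) with $x=u(r)$, $\varepsilon=1$, and any one choice of $t\notin N$ and $v\in F(t,x)$. For $s<s'$ in $[a,b]$ close to $r$, compare $u(s')$ with $S_v(s'-s)u(s)$ using (F1). This gives
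$$V(u(s'))-V(u(s))\le\int_s^{s'}\big(g(t,x)+1+Le^{\alpha(b-a)}\|w(\sigma)-v\|\big)\,d\sigma .$$
By compactness of $[a,b]$, the function $V\circ u$ is therefore the sum of an absolutely continuous function and a nonincreasing function. Consequently it is differentiable a.e., and
$$V(u(b))-V(u(a))\le\int_a^b(V\circ u)' .$$

Almost every $t\in(a,b)\setminus N$ is a point of differentiability of $V\circ u$ and a Lebesgue point of $w$ with $w(t)\in F(t,u(t))$. At such a point (F1) gives $\|u(t+h)-S_{w(t)}(h)u(t)\|=o(h)$. Now (4), with $x=y=u(t)$ and $v=w(t)$, yields $(V\circ u)'(t)\le g(t,u(t))+\varepsilon$ for every $\varepsilon>0$. ∎

*Proof of Theorem A.* First, every uniqueness function satisfies
$$\int_0^\rho\frac{dr}{\omega(r)}=\infty\qquad\text{for all }\rho>0,\tag{5}$$
where $1/0=\infty$. Indeed, otherwise $H(r)=\int_0^r1/\omega$ is continuous and strictly increasing on $[0,\rho]$, with $H'=1/\omega\in(0,\infty]$ at every point. Then $H^{-1}$ is a nonzero solution of $y'=\omega(y)$, $y(0)=0$.

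Suppose a solution $u$ leaves $K$, and put $y=V\circ u$.

- In the first case of the theorem, there are $a<b$ with $y(a)=0$ and $y>0$ on $(a,b]$. Put $z=u(a)$.
- In the second case, there are $a<b$ with $y<0$ on $[a,b)$ and $y(b)=0$. Put $z=u(b)$.

In both cases $z$ is a relative boundary point of $K$. Take the corresponding $U,\omega,\kappa$, and shorten the interval so that $u([a,b])\subset U$. Proposition 2 on $U\cap O$, and continuity at the endpoints, give
$$y(s')-y(s)\le\int_s^{s'}\kappa\,\omega(|y|)\qquad(a\le s<s'\le b).$$

Let $H_\varepsilon(r)=\int_0^r(\omega(|\sigma|)+\varepsilon)^{-1}d\sigma$. Partition $[a,b]$ into intervals $[s,s']$ on which $\omega(|y|)$ oscillates by at most $\varepsilon$. By the mean value and intermediate value theorems, each of them contains a point $\xi$ with
$$H_\varepsilon(y(s'))-H_\varepsilon(y(s))=\frac{y(s')-y(s)}{\omega(|y(\xi)|)+\varepsilon}\le\int_s^{s'}\kappa .$$
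Summing and letting $\varepsilon\downarrow0$ gives $\int_{y(a)}^{y(b)}dr/\omega(|r|)\le\int_a^b\kappa<\infty$. Since $y(a)<y(b)$ and one of these numbers is zero, this contradicts (5). ∎

**Corollary 3 (strict invariance).** *Let $X$ have the RNP or let $A$ be linear. Let $f,V,K$ be as in condition (C), and suppose $\operatorname{int}K=\{x\in\overline D:V(x)<0\}$. Assume that near each point of $\partial K$ we have $D_AV(x;f(x))\le\omega(|V(x)|)$ for $x\in D(A)$, with some uniqueness function $\omega$. Then $K$ and $\operatorname{int}K$ are invariant. If also $D_AV(x;f(x))<0$ on $\partial K$, then solutions starting in $K$ lie in $\operatorname{int}K$ for all $t>0$.*

*Proof.* The first assertion follows from Theorem A. If $u(0)\in K$ and $u(t)\notin\operatorname{int}K$ for some $t>0$, it follows that $V\circ u=0$ on $[0,t]$. By (F1), $\|u(h)-S_{f(u(0))}(h)u(0)\|=o(h)$. So $D_AV(u(0);f(u(0)))=0$ with $u(0)\in\partial K$, a contradiction. ∎

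This removes the same assumptions from [CGK, Theorems 1.7 and 1.9].

## 4. A geodesic in every space without the RNP

The model for the next lemma is the curve $t\mapsto 1_{[0,t]}$ in $L^1[0,1]$. Its increments inside an interval $I$ are normed by the functional $1_I$, and these functionals tend weak* to zero as $I$ shrinks.

**Lemma 4.** *Let $Y$ be a Banach space without the RNP. After an equivalent renorming of $Y$, there are a $1$-Lipschitz curve $\gamma:\mathbb R\to Y$, a functional $\psi_0$ with $\|\psi_0\|\le1$ and $\psi_0(\gamma(t))=t$ for all $t$, and a compact set $E\subset(0,\infty)$ of positive measure with the following property.*

**(P)** *For every $t\in E$, $v\in Y$ and $\varepsilon>0$ there is $\psi\in Y^*$ such that*
$$\|\psi\|\le1,\qquad\psi(v)>-\varepsilon,\qquad\psi(\gamma(r)-\gamma(t))=r-t\ \text{ for all }r\text{ near }t .$$

Steps 2 and 3 of the proof adapt the Johnson–Rosenthal method for constructing weak* basic sequences [JR].

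*Proof.* **Step 1: normalization.** Let $R:L^1[0,1]\to Y$ be bounded and not representable. Let $Z$ be the closure of its range. Choose finite-dimensional subspaces $Z_1\subset Z_2\subset\cdots$ with dense union in $Z$, and let $Z_k^\perp\subset Z^*$ be their annihilators. Define the lattice suprema in $L^\infty[0,1]$
$$d_k=\sup\{R^*\psi:\psi\in Z_k^\perp,\ \|\psi\|\le1\}.$$
Each $d_k$ is a.e. the pointwise supremum of a countable subfamily. The $d_k$ decrease to some $d\ge0$, and $\operatorname{dist}(Rg,Z_k)\le\int|g|\,d_k$ for $g\in L^1$.

Suppose $d=0$ a.e. By Egorov's theorem, $[0,1]$ is, up to a null set, a countable disjoint union of sets $B$ on which $d_k\to0$ uniformly. Each restriction $R|_{L^1(B)}$ is then compact, hence representable by a function bounded by $\|R\|$. So $R$ is representable, a contradiction.

There is therefore a set $M_0$ of positive measure on which $d$ is bounded away from zero and $d_k\to d$ uniformly. Replace $R$ by the operator $g\mapsto R(g/d)$ on $L^1(M_0)$, keeping $Z$ and the $Z_k$. This divides each $d_k$ by $d$. We may thus assume
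$$d_k\downarrow1\quad\text{uniformly on }M_0 .$$

**Step 2: almost norming subspaces.** We choose integers $k_1<k_2<\cdots$ and finite-dimensional subspaces $H_n\subset Z_{k_n}^\perp$ inductively. Write $H_{<n}=H_1+\dots+H_{n-1}$. First choose $k_n$ so large that $d_{k_n}\le1+2^{-n}$ on $M_0$ and
$$\|\eta\|\le2\,\|\eta|_{Z_{k_n}}\|\qquad(\eta\in H_{<n}).\tag{6}$$
This is possible because the unit sphere of $H_{<n}$ is compact and $\bigcup Z_k$ is dense.

Since $d_{k_n}\ge1$, there are finitely many $\psi$ in the unit ball of $Z_{k_n}^\perp$ such that the maximum of the $R^*\psi$ exceeds $1-2^{-n}$ outside a set of measure at most $2^{-n-1}|M_0|$. Let $H_n$ be their span.

Using representatives on a basis of $H_n$, define a measurable map $\varphi_n:M_0\to H_n^*$ by $\langle\varphi_n,\psi\rangle=R^*\psi$. Then $\|\varphi_n\|\le d_{k_n}$ a.e. So on some set $M_1\subset M_0$ of positive measure we have $\big|\|\varphi_n\|-1\big|\le2^{-n}$ for all $n$. Choose simple functions $p_n:M_1\to H_n^*$ with
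$$\|p_n\|=1,\qquad\|p_n-\varphi_n\|\le2^{1-n}\qquad\text{on }M_1 .$$

**Step 3: making the approximation exact.** Let $\eta\in H_{<n}$ and $\psi\in H_n$. Since $\psi$ vanishes on $Z_{k_n}$, (6) gives $\|\eta\|\le2\|\eta+\psi\|$, and so $\|\psi\|\le3\|\eta+\psi\|$. Thus each $e\in H_n^*$ extends, by zero on $H_{<n}$, to a functional on $H_{<n+1}$ of norm at most $3\|e\|$.

By (6) for $n+1$ and the Hahn–Banach theorem in the finite-dimensional space $Z_{k_{n+1}}^*$, this functional is evaluation at some $y\in Z_{k_{n+1}}$ with $\|y\|\le6\|e\|$. For $m>n$ the space $H_m$ annihilates $Z_{k_{n+1}}$. Hence
$$\psi(y)=\langle e,\psi\rangle\quad(\psi\in H_n),\qquad\psi(y)=0\quad(\psi\in H_m,\ m\ne n).\tag{7}$$
Call any $y\in Z_{k_{n+1}}$ satisfying (7) a *lift* of $e$. Lifting a basis also gives a linear lifting map $\Gamma_n$, with no control on its norm.

Write $p_n-\varphi_n=e+e'$, where $e$ is simple with $\|e\|\le2^{1-n}$, and $e'$ is so small that $\|\Gamma_ne'\|\le2^{-n}$. Lift the finitely many values of $e$ with the bound $6\|e\|$, and lift $e'$ by $\Gamma_n$. The sum is a measurable lift $y_n$ of $p_n-\varphi_n$ with $\|y_n\|\le13\cdot2^{-n}$.

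For measurable $B\subset M_1$ put
$$\nu(B)=R1_B+\int_B\sum_ny_n\ \in Z,\qquad\Lambda=\|R\|+13 .$$
By (7),
$$\|\nu(B)\|\le\Lambda|B|,\qquad\psi(\nu(B))=\int_B\langle p_n,\psi\rangle\quad(\psi\in H_n).\tag{8}$$

**Step 4: the curve.** Choose $M\subset M_1$ of measure $l>0$ on which $p_1$ is constant. Let $\mathcal P_n$ be the finite partition of $M$ by the values of $(p_1,\dots,p_n)$. After deleting a null set from $M$, all atoms have positive measure.

Assign to each atom $B\in\mathcal P_n$ a compact interval $I_{n,B}$ of length $|B|$. Do this so that $I_{1,M}=[0,l]$ and the intervals of the atoms of $\mathcal P_{n+1}$ contained in $B$ subdivide $I_{n,B}$. Let $Q$ be the countable set of all endpoints.

For $q\in Q$ and large $n$, let $M(q)$ be the union of those $B\in\mathcal P_n$ with $I_{n,B}\subset[0,q]$. This set does not depend on $n$, increases with $q$, and has measure $q$. Put $\gamma(q)=\nu(M(q))$. Extend $\gamma$ continuously to $\overline Q$, affinely across the gaps of $\overline Q$ in $[0,l]$, and by $\gamma(t)=t\gamma(l)/l$ outside $[0,l]$. By (8), $\gamma:\mathbb R\to Z$ is $\Lambda$-Lipschitz.

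For $B\in\mathcal P_n$ choose $\psi_{n,B}\in H_n$ of norm one with $\langle p_n,\psi_{n,B}\rangle=1$ on $B$. Since $\|p_n\|=1$ everywhere, (8) shows that $\psi_{n,B}\circ\gamma$ is $1$-Lipschitz on $Q$, and hence on $\mathbb R$. Its increment over $I_{n,B}$ is $|B|=|I_{n,B}|$. Therefore
$$\psi_{n,B}\circ\gamma\ \text{ has slope }1\text{ on }I_{n,B}.\tag{9}$$
In particular $\psi_{1,M}(\gamma(t))=t$ on $[0,l]$, and hence on $\mathbb R$.

**Step 5: the norm.** Let $\Psi$ be the set of all $\psi\in Y^*$ with $\|\psi\|\le3$ whose restriction to $Z$ is one of the $\psi_{n,B}$. Define an equivalent norm by
$$\|y\|_{\rm new}=\max\Big\{\|y\|/\Lambda,\ \sup_{\psi\in\Psi}|\psi(y)|\Big\}.$$
In this norm $\gamma$ is $1$-Lipschitz and $\Psi$ lies in the dual unit ball. Let $\psi_0\in\Psi$ extend $\psi_{1,M}$. Let $E\subset(0,l)\setminus Q$ be any compact set of positive measure.

It remains to prove (P). In this paragraph norms and distances are the original ones. Let $t\in E$ and $v\in Y$. For each $n$, the point $t$ is interior to some $I_{n,B_n}$. Let $\psi_n\in Y^*$ be a norm-one extension of $\psi_{n,B_n}$. Since $\psi_n$ vanishes on $Z_{k_n}$, we have $\psi_n\to0$ pointwise on $Z$. Choose $v_0\in Z$ with $\|v-v_0\|\le2\operatorname{dist}(v,Z)$. Choose $\chi\in Y^*$ with $\|\chi\|\le1$, $\chi|_Z=0$ and $\chi(v)=\operatorname{dist}(v,Z)$. Then $\psi_n+2\chi\in\Psi$, and
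$$(\psi_n+2\chi)(v)\ge\psi_n(v_0)-\|v-v_0\|+2\operatorname{dist}(v,Z)\ge\psi_n(v_0)\to0 .$$
By (9), $\psi=\psi_n+2\chi$ satisfies (P) for large $n$. ∎

## 5. Proof of Theorem B

Theorem A gives (a)⇒(b) and (a)⇒(d). Taking $f=0$ and $\omega=0$ gives (b)⇒(c). Facts (F2)–(F4) give (a)⇒(e).

Now suppose $X$ fails the RNP. We construct one operator for which (c), (d) and (e) all fail. A closed subspace $Y$ of codimension two also fails the RNP. Renorm $Y$ by Lemma 4, and identify $X$ with $\mathbb R\times Y\times\mathbb R$ under the maximum norm.

### 5.1. A semigroup on a half-plane

Put $\theta(r)=|E\cap(-\infty,r]|$. This function is nondecreasing, $1$-Lipschitz, zero on $(-\infty,0]$ and locally constant off $E$. Define
$$\Pi=\{(s,t)\in\mathbb R^2:t\ge s/2\},\qquad\Phi(s,t)=\Big(s,\ \gamma(t),\ \tfrac13\theta(2t-s/2)\Big),\qquad\Sigma=\Phi(\Pi).$$
Give $\Pi$ the maximum metric. The curve $\gamma$ is an isometry and the third component of $\Phi$ is $\frac56$-Lipschitz, so $\Phi$ is an isometry. Hence $\Sigma$ is closed and its bounded subsets are relatively compact.

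For $x=(\sigma,y,\rho)\in X$ put
$$\tau(x)=\inf_{(s,t)\in\Pi}\big(t+\|x-\Phi(s,t)\|\big).$$
Since $t+\|y-\gamma(t)\|\ge\psi_0(y)$, we have $\tau(x)\ge\psi_0(y)$. So $\tau$ is finite and $1$-Lipschitz, and $\tau(\Phi(s,t))=t$. For $h\ge0$ define
$$T_hx=\Phi\Big(\sigma+h,\ \max\Big\{\tau(x)+\frac h4,\ \frac{\sigma+h}2\Big\}\Big).$$
Both arguments of $\Phi$ are $1$-Lipschitz in $x$, so $T_h:X\to\Sigma$ is nonexpansive.

The restrictions $T_h|_\Sigma$ form a semigroup. In the coordinates $(s,t)$, a point moves with velocity $(1,\frac14)$ until it meets the edge $t=s/2$. It then moves along the edge with velocity $(1,\frac12)$. In particular $\|T_hx-x\|=h$ for $x\in\Sigma$. The quantity $2t-s/2$ is constant until the edge is reached, and it equals $t$ on the edge.

### 5.2. An $m$-accretive generator

We use the classical device of passing to the limit in the operators $(I-T_h)/h$; compare [Re]. Put $A_n=n(I-T_{1/n})$. This operator is accretive because $T_{1/n}$ is nonexpansive, and it is $m$-accretive by the contraction principle.

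Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Declare that $a\in Ax$ if there is a sequence $(x_n)$ with
$$\lim_{\mathcal U}x_n=x,\qquad\lim_{\mathcal U}A_nx_n=a\qquad\text{in norm}.\tag{10}$$
For any given pair $(x,a)$, these limits also hold along an ordinary subsequence.

The inequalities $\|x_n-x_n'+\lambda(A_nx_n-A_nx_n')\|\ge\|x_n-x_n'\|$ pass to the limit along $\mathcal U$, so $A$ is accretive. In (10) the points $T_{1/n}x_n=x_n-A_nx_n/n\in\Sigma$ also tend to $x$, so $D(A)\subset\Sigma$.

Fix $\lambda>0$. For $x_0\in\Sigma$,
$$\|(I+\lambda A_n)^{-1}x_0-x_0\|\le\lambda\|A_nx_0\|=\lambda.\tag{11}$$
Since the resolvents are nonexpansive, the sequence $x_n=(I+\lambda A_n)^{-1}z$ is bounded for every $z\in X$. Moreover
$$\operatorname{dist}(x_n,\Sigma)\le\|x_n-T_{1/n}x_n\|=\frac{\|z-x_n\|}{n\lambda}\to0 .$$
So $(x_n)$ is relatively compact and has a limit $x$ along $\mathcal U$. Then $(z-x)/\lambda\in Ax$. Thus $A$ is $m$-accretive, and (11) shows that $\overline{D(A)}=\Sigma$.

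We next identify the semigroup of $A$. Let $x_0\in\Sigma$ and $u(r)=T_rx_0$. Let $a\in Ax$, take $x_n$ as in (10), and write $a_n=A_nx_n$, $h=1/n$ and $z=u(r+h)-x_n$. Then
$$\|z+ha_n\|=\|T_hu(r)-T_hx_n\|\le\|u(r)-x_n\|.$$
By convexity of the norm, for every $\mu>0$,
$$\frac{\|u(r+h)-x_n\|-\|u(r)-x_n\|}h\le\frac{\|z\|-\|z+ha_n\|}h\le\frac{\|z-\mu a_n\|-\|z\|}\mu .$$
Integrate over $r\in[r_1,r_2]$, pass to the limit in $n$, and let $\mu\downarrow0$. We obtain
$$\|u(r_2)-x\|-\|u(r_1)-x\|\le\int_{r_1}^{r_2}[u(r)-x,-a]_+\,dr .$$
So $u$ is an integral solution of $u'\in-Au$. By uniqueness, $S_0(r)=T_r|_\Sigma$.

### 5.3. Points outside the domain

**Lemma 5.** *If $t_0\in E$, then $x=\Phi(2t_0,t_0)\notin D(A)$.*

*Proof.* Suppose $a\in Ax$, and let $v$ be the $Y$-component of $a$. By (P) there are $\psi$ and $\eta>0$ with $\|\psi\|\le1$, $\psi(v)>-\frac14$, and $\psi(\gamma(t)-\gamma(t_0))=t-t_0$ for $|t-t_0|\le\eta$. The affine function
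$$\ell(\sigma,y,\rho)=t_0+\psi(y-\gamma(t_0))$$
is $1$-Lipschitz, and $\ell(\Phi(s,t))=t$ whenever $|t-t_0|\le\eta$.

We claim that
$$\tau(\xi)\ge\ell(\xi)\qquad\text{if }\|\xi-x\|\le\eta/2.\tag{12}$$
Let $(s,t)\in\Pi$. If $|t-t_0|\le\eta$, then $t+\|\xi-\Phi(s,t)\|\ge\ell(\xi)$ because $\ell$ is $1$-Lipschitz.

If $|t-t_0|>\eta$, then $t+\|x-\Phi(s,t)\|\ge t_0+\eta$. This is clear for $t>t_0+\eta$. For $t<t_0-\eta$ it follows from
$$\|x-\Phi(s,t)\|\ge2t_0-s\ge2(t_0-t).$$
Hence $t+\|\xi-\Phi(s,t)\|\ge t_0+\eta/2\ge\ell(\xi)$ in this case too. This proves (12).

Take $x_n\to x$ with $A_nx_n\to a$ along a subsequence. Then $T_{1/n}x_n\to x$ within $\Sigma$. So for large $n$ the number $\ell(T_{1/n}x_n)$ is the $t$-coordinate of $T_{1/n}x_n$. By the definition of $T_{1/n}$ and (12),
$$\ell(T_{1/n}x_n)\ge\tau(x_n)+\frac1{4n}\ge\ell(x_n)+\frac1{4n}.$$
Therefore $\psi(v)=\lim n\big(\ell(x_n)-\ell(T_{1/n}x_n)\big)\le-\frac14$, a contradiction. ∎

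### 5.4. Conclusion

**Failure of (e).** Since $D(A)$ is dense in $\Sigma$, it contains a point $\Phi(s,t)$ with $t_1:=2t-s/2<0$. The orbit of this point reaches the edge at $\Phi(2t_1,t_1)$ and then passes through all the points $\Phi(2r,r)$ with $r\in E$. By Lemma 5 it lies outside $D(A)$ for a set of times of measure at least $2|E|>0$.

**Failure of (c).** Let $V(\sigma,y,\rho)=\rho$, and let $x=\Phi(s,t)\in D(A)$.

- If $t>s/2$, then $2t-s/2$, and hence $V$, is initially constant along the orbit of $x$.
- If $t=s/2$, then $t\notin E$ by Lemma 5. So $V(S_0(h)x)=\frac13\theta(t+h/2)$ is again initially constant.

Thus $D_AV(x;0)=0$ on all of $D(A)$. However, $V(S_0(h)\Phi(0,0))=\frac13\theta(h/2)$ vanishes at $h=0$ and is positive for large $h$.

**Failure of (d).** Consider the Lipschitz function
$$W(\sigma,y,\rho)=\theta(\psi_0(y))-2\,\|y-\gamma(\psi_0(y))\| .$$
It satisfies $W(\Phi(s,t))=\theta(t)$, so the orbit of $\Phi(0,0)$ leaves $\{W\le0\}$.

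We show that $W(x+hb)\le W(x)$ for every $x=\Phi(s,t)\in\Sigma$, every $b\in X$ and all small $h>0$. This gives $G_AW(\cdot\,;0)\le0$ on $D(A)$. Let $v$ be the $Y$-component of $b$ and put $c=\psi_0(v)$. Then
$$W(x+hb)-W(x)=\theta(t+hc)-\theta(t)-2\,\|\gamma(t+hc)-\gamma(t)-hv\| .$$
If $c\le0$ or $t\notin E$, this is nonpositive for small $h$. Otherwise (P), applied to $-v$, gives a functional $\psi$ with $\psi(v)<c/2$. For small $h$ the norm above is then at least $hc-h\psi(v)\ge hc/2$, while $\theta(t+hc)-\theta(t)\le hc$. So the difference is again nonpositive.

This completes the proof of Theorem B. ∎

**Remark.** The counterexample to (c) has $f=0$ and $\omega=0$. It therefore satisfies every hypothesis of [CGK, Theorem 1.3] except reflexivity.

The functional can also be taken to be the distance function. Carry out the construction in a hyperplane $X_1$ of $X$, and use the operator $A\times\{0\}$ on $X\cong X_1\oplus_1\mathbb R$. For $K=\{(x,r)\in\Sigma\times\mathbb R:r+V(x)\le0\}$ we have $d_K(x,r)=(r+V(x))_+$ on $\Sigma\times\mathbb R$. So $d_K$ is initially constant along every orbit that starts in the domain, and yet $K$ is not invariant.

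## 6. Two examples

### 6.1. Failure in $L^1(\mathbb R)$ with its usual norm

Let $\eta(r)=\sqrt{1+r^2}-1$ and $\varphi(r)=2r+\eta(r)$, so that $1\le\varphi'\le3$ and $\varphi''>0$. In $X=L^1(\mathbb R)$ put $Au=\varphi(u)'$ with $D(A)=W^{1,1}(\mathbb R)$.

Since $\varphi$ is increasing, $A$ is accretive. Since $\varphi$ is bi-Lipschitz, $A$ extends Crandall's $m$-accretive operator for $u_t+\varphi(u)_\xi=0$ [Cr1]. So the two operators coincide, and $S_0$ is the semigroup of entropy solutions.

Let $I(u)=\int\eta(u)$ and $K=\{u:I(u)\ge1\}$. The functional $I$ is $1$-Lipschitz. Since $|r|-1\le\eta(r)\le|r|$, we also have $I(u+cn1_{[0,1/n]})\to I(u)+c$ for each $c>0$. Hence $d_K=(1-I)_+$.

Let $u\in D(A)$ and $y\in C_c^\infty(\mathbb R)$. The curve $r\mapsto u-ry$ is a strong solution with the continuous forcing $A(u-ry)-y$. By (F1),
$$\limsup_{h\downarrow0}\Big\|\frac{S_0(h)u-u}h+y\Big\|\le\|Au-y\| .$$
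Letting $y\to Au$ shows that $S_0(\cdot)u$ has right derivative $-Au$ at $0$. The directional derivative of $I$ at $u$ along $Au$ is $\int\eta'(u)\varphi'(u)u'=0$. Consequently
$$D_Ad_K(u;0)=G_Ad_K(u;0)=0\qquad\text{for every }u\in D(A).$$

Now take $u_0\in K\cap C_c^\infty(\mathbb R)$. The solution stays in a bounded interval, on which $\varphi$ is uniformly convex. Lax's decay estimate [Ev, §3.4.5] therefore gives $\|S_0(t)u_0\|_\infty=O(t^{-1/2})$. Thus
$$I(S_0(t)u_0)\le\tfrac12\|S_0(t)u_0\|_\infty\|u_0\|_1\to0,$$
and $K$ is not invariant. Tests on $D(A)$ do not detect the entropy dissipated at shocks.

### 6.2. An age-structured model with continuous nonlinearity

Let $X=C[0,l]$ and $Au=u'$, with
$$D(A)=\Big\{u\in C^1[0,l]:u(0)=\int_0^l\beta u\Big\},\qquad\beta\ge0,\quad\int_0^l\beta<1 .$$
This is the linear $m$-accretive operator of [CGK, §5.4], where the nonlinearity is assumed to be locally Lipschitz. Let $f(u)(\xi)=g(\xi,u(\xi))$ with $g$ merely continuous. Let $m\in C^1[0,l]$ satisfy $m(0)\le\int\beta m$ and
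$$m'(\xi)-g(\xi,m(\xi)-r)\le\omega(r)\qquad(0\le\xi\le l,\ 0<r<r_0)$$
for some $r_0>0$ and some uniqueness function $\omega$. Then all solutions preserve the inequality $u\ge m$.

To see this, put $V(u)=\max(m-u)$. Let $u\in D(A)$ with $0<V(u)<r_0$, and let $\xi$ be a maximum point of $m-u$. Since $(m-u)(0)\le V(u)\int\beta<V(u)$, we have $\xi>0$, and so $u'(\xi)\le m'(\xi)$. From $V(u+hz)\ge V(u)-hz(\xi)$ with $h<0$ we get $\underline dV(u;z)\le-z(\xi)$. Hence
$$G_AV(u;f(u))\le u'(\xi)-g(\xi,u(\xi))\le\omega(V(u)),$$
and Theorem A applies. This covers, for example, $m=0$ and $g(\xi,r)=\sqrt{r_+}$, for which assumptions 1 and 2 of the introduction both fail.

## References

[Ba] V. Barbu, *Nonlinear Differential Equations of Monotone Types in Banach Spaces*, Springer, 2010.

[BL] Y. Benyamini, J. Lindenstrauss, *Geometric Nonlinear Functional Analysis*, Vol. 1, Amer. Math. Soc., 2000.

[Bo1] D. Bothe, Flow invariance for perturbed nonlinear evolution equations, *Abstr. Appl. Anal.* 1 (1996), 417–433.

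[Bo2] D. Bothe, Existence and qualitative theory for nonlinear accretive evolutions with Carathéodory forcing, arXiv:2608.18338 (2026).

[CDF1] P. Cannarsa, G. Da Prato, H. Frankowska, Invariance for quasi-dissipative systems in Banach spaces, *J. Math. Anal. Appl.* 457 (2018), 1173–1187.

[CDF2] P. Cannarsa, G. Da Prato, H. Frankowska, Domain invariance for local solutions of semilinear evolution equations in Hilbert spaces, *J. London Math. Soc.* 102 (2020).

[CGK] A. Ćwiszewski, G. Gabor, W. Kryszewski, Invariance and strict invariance for nonlinear evolution problems with applications, *Nonlinear Anal.* 218 (2022). Theorem numbers refer to the arXiv text (first posted December 2020).

[CL] M. G. Crandall, T. M. Liggett, Generation of semi-groups of nonlinear transformations on general Banach spaces, *Amer. J. Math.* 93 (1971), 265–298.

[CM] O. Cârjă, D. Motreanu, Characterization of Lyapunov pairs in the nonlinear case and applications, *Nonlinear Anal.* 70 (2009), 352–363.

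[Cr1] M. G. Crandall, The semigroup approach to first order quasilinear equations in several space variables, *Israel J. Math.* 12 (1972), 108–132.

[Cr2] M. G. Crandall, A generalized domain for semigroup generators, *Proc. Amer. Math. Soc.* 37 (1973), 434–440.

[De] R. Deville, Strong solutions of evolution equations governed by $m$-accretive operators and the Radon–Nikodým property, *Proc. Amer. Math. Soc.* 112 (1991), 1001–1008.

[DU] J. Diestel, J. J. Uhl, *Vector Measures*, Amer. Math. Soc., 1977.

[Ev] L. C. Evans, *Partial Differential Equations*, 2nd ed., Amer. Math. Soc., 2010.

[JR] W. B. Johnson, H. P. Rosenthal, On $w^*$-basic sequences and their applications to the study of Banach spaces, *Studia Math.* 43 (1972), 77–92.

[NLT] H. V. Ngai, D. T. Luc, M. Théra, Approximate convex functions, *J. Nonlinear Convex Anal.* 1 (2000), 155–176.

[Re] S. Reich, Product formulas, nonlinear semigroups, and accretive operators, *J. Funct. Anal.* 36 (1980), 147–168.
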